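\documentclass{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large \bf Exact tunneling probabilities and dwell times in $q$ space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We compare tunneling in $q$ space with ordinary tunneling, without expanding in the deformation. Contrary to an earlier perturbative claim, the deformation makes high barriers more transparent. For a rectangular barrier we obtain the transmission probability exactly and prove that it exceeds the ordinary one precisely above a single critical height. When the lattice of $q$ space resolves the incident wavelength, this height is below $19E/10$, and the constant is sharp. For smooth opaque barriers of arbitrary single-hump shape we prove the enhancement with an error bound uniform in $q$. For a potential step the effect vanishes to all orders in $\ln q$. The dwell time in a rectangular barrier is shorter than in ordinary space for every $q$, every width and every energy below the top.

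\textbf{PACS numbers.} 03.65.Xp, 03.65.Nk, 02.40.Gh

\section*{1 Introduction}

If geometry at very small distances is noncommutative and covariant under a quantum group, the Heisenberg relation must be deformed as well. The standard one dimensional model is the algebra of Wess and collaborators [1,2], in which position takes values on a geometric lattice. Its calculus and probability current were developed in [3]. Zhang and Osland [4] computed the energy shifts to order $\theta^2$, where $q=e^\theta$, and found them negative. Alavi [5] inserted such shifts into the ordinary tunneling formulas. He concluded that steps and barriers are harder to penetrate in $q$ space, and that tunneling takes less time. We know of no later test of these conclusions within this algebra. A general scattering formalism on quantum spaces is given in [6].

Other deformations have received more attention. WKB calculations with a minimal length give enhanced tunneling [7], and rectangular barriers have been solved in polymer quantum mechanics [8] and for a deformation with position dependent mass [9]. The WKB method for difference equations is also well developed [10]. It suggests the exponent found in Section 3.3. To decide the sign of a small deformation effect, however, one needs an error that vanishes with the deformation.

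Here we settle the comparison for the step (Theorem 1), the rectangular barrier (Theorem 2), smooth opaque barriers (Theorem 3) and the dwell time (Theorem 4). The suppression claimed in [5] holds for a rectangular barrier only below a critical height, and is reversed for opaque barriers. The claim of a shorter time becomes an exact inequality when the time is taken to be the dwell time.

\section*{2 Background of the Schr\"odinger equation in $q$ space}

We use units $\hbar=2m=1$ and write
\[
q=e^\theta>1,\quad \sigma=\sinh\theta,\quad c=\cosh\theta,\quad \delta=c-1,\quad [n]=\frac{\sinh n\theta}{\sigma}.
\]
The algebra is
\[
q^{1/2}XP-q^{-1/2}PX=iU,\qquad UX=q^{-1}XU,\qquad UP=qPU. \tag{1}
\]
When $X$ is diagonal it is realized by [2,3]
\[
X=x,\quad Uf(x)=q^{-1/2}f(x/q),\quad P=-iD,\quad Df(x)=\frac{f(qx)-f(x/q)}{2\sigma x}. \tag{2}
\]
Expanding gives $P^2=-\partial^2-\frac{\theta^2}{6}(2x^2\partial^4+8x\partial^3+3\partial^2)+\cdots$, which is the Hamiltonian of [4] on which [5] is based. We keep the full equation
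\[
D^2\psi=(V-E)\psi,\qquad E=k^2 . \tag{3}
\]
It couples only the points of one lattice $\Lambda=\{\pm sq^{2n}:n\in{\bf Z}\}$, with $s>0$ arbitrary.

Each $x\in\Lambda$ lies in a cell with endpoints $x/q$ and $qx$, of length $h=2\sigma|x|$. The endpoints form the dual lattice $\Lambda^*=q\Lambda$. The Jackson integral $\int f\,d_qx$ is the sum of $hf(x)$ over the cells, and $\int_0^aDf\,d_qx=f(a)-f(0)$ for $a\in\Lambda^*$.

Interpolate $\psi$ linearly between the points of $\Lambda$. Its slope at $y\in\Lambda^*$ is then $D\psi(y)$, and (3) says that the slope jumps by $h(V-E)\psi(x)$ at each $x\in\Lambda$. At the origin we require $\psi$ and its slope to be continuous, as they are for the eigenfunctions of $P$ in [2]. The Wronskian of two interpolated functions is
\[
W(f,g)(y)=f(q^{\pm1}y)Dg(y)-g(q^{\pm1}y)Df(y),\qquad DW=fD^2g-gD^2f, \tag{4}
\]
where both signs give the same value. The conserved current is $-iW(\bar\psi,\psi)$ [3].

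Let $e_q(x)=\sum_n x^n/[n]!$, so that $De_q(\alpha x)=\alpha e_q(\alpha x)$. The plane wave $\phi(x)=e_q(ikx)$ satisfies $P\phi=k\phi$ and carries the current $2k$. For a potential of compact support the scattering solution is defined by
\[
\psi=\phi+r\bar\phi\ \hbox{ on the left},\qquad \psi=t\phi\ \hbox{ on the right}. \tag{5}
\]
We put $T_q=|t|^2=1-|r|^2$, and $T_1$ denotes the ordinary value.

As in [5], $T_q$ is a ratio of stationary fluxes. The free spectrum is discrete [2] and $\phi$ stops oscillating near $\sigma k|x|=1$, so we make no statement about wave packets at infinite times. The case of physical interest is a barrier inside $\sigma k|x|<1$.

We need two identities. The finite $q$-binomial theorem [11] gives
\[
e_q(x)e_q(y)=\sum_{n\ge0}\frac1{[n]!}\prod_{j=0}^{n-1}\left(x+q^{n-1-2j}y\right). \tag{6}
\]
Hence $N(x)=|\phi(x)|^2=\sum_lN_{2l}(kx)^{2l}$ has positive coefficients, with
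\[
N_0=1,\quad N_2=\frac{\delta}{c},\quad \frac{N_{2l}}{N_{2l-2}}=\frac{2\sigma^2\tanh((2l-1)\theta/2)}{\sinh2l\theta}\le\frac{2l-1}{2l}\,\sigma^2 . \tag{7}
\]

Next let $f$ be real with $D^2f=\beta^2f$, and put $V_0=k^2+\beta^2$. Write $g_\pm=g(q^{\pm1}x)$. Every function obeys $D|g|^2={\rm Re}[\overline{Dg}\,(g_++g_-)]$. For $W=W(\phi,f)$, equation (4) gives $DW=V_0\phi f$ and
\[
W_++W_-=\phi\,[(Df)_++(Df)_-]-ikf(\phi_++\phi_-).
\]
Applying the rule for $D|g|^2$ to $W$, to $Df$ and to $\phi$, we obtain
\[
D|W(\phi,f)|^2=V_0\left[\beta^{-2}N\,D\big((Df)^2\big)+f^2\,DN\right]. \tag{8}
\]

\section*{3 One dimensional potentials in $q$ space}

For constant barriers we take $0<E<V_0$ and $\beta=\sqrt{V_0-E}$. We denote by $C(x)$ and $S(x)$ the even and odd parts of $e_q(\beta x)$. They satisfy $DC=\beta S$, $DS=\beta C$ and $W(C,S)=\beta$.

\subsection*{3.1 The potential step}

Let $V=0$ for $x<0$ and $V=V_0$ for $x>0$. For the interpolated functions on $x>0$ we have $(S/C)'=\beta/C^2$, and $C$ grows faster than any power. So $C/S$ has a limit $\gamma>0$ at infinity, and
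\[
K=C-\gamma S=\gamma\beta\,C(x)\int_x^\infty C^{-2}dy
\]
is positive and tends to zero. Being a positive solution it is convex, so it decreases and its slope tends to zero. Matching $\phi+r\bar\phi$ to $tK$ at the origin gives $t=2k/(k+i\gamma\beta)$.

If $\tilde K$ belongs to a second value $\tilde\beta$, then (4) gives
\[
(\beta^2-\tilde\beta^2)\int_0^\infty K\tilde K\,d_qx=\gamma\beta-\tilde\gamma\tilde\beta .
\]
Since $0<\tilde K\le1$ and $\int_0^\infty K\,d_qx=\gamma/\beta$, we may let $\tilde\beta\to\beta$. Thus $\int_0^\infty K^2d_qx=d(\gamma\beta)/d(\beta^2)$.

It remains to find $\gamma$. Define $\xi$ by $2\sigma\beta s=q^{\xi+1/2}$. At $x=sq^{2l}$,
\[
\frac{(\beta x)^n}{[n]!}=q^{(\xi+2l)^2/2}\;\frac{q^{-(n-\xi-2l)^2/2}}{\prod_{j=1}^n(1-q^{-2j})}.
\]
As $l\to\infty$, dominated convergence shows that $\gamma$ is the sum of $q^{-(n-\xi)^2/2}$ over even $n\in{\bf Z}$, divided by the same sum over odd $n$. Poisson summation gives
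\[
\gamma(\xi)=\frac{\vartheta(\xi)}{\vartheta(\xi+1)},\qquad \vartheta(\xi)=1+2\sum_{l\ge1}e^{-\pi^2l^2/2\theta}\cos\pi l\xi . \tag{9}
\]
Such theta functions are familiar in the theory of the Hahn--Exton functions [12], of which $C$ and $S$ are special cases. By Jacobi's triple product [11], $\vartheta$ is a positive increasing function of $\cos\pi\xi$. So $\gamma-1$ has the sign of $\cos\pi\xi$, and we have proved the following.

\medskip
\noindent\textbf{Theorem 1.} {\it For the step and every $q>1$,
\[
|t|^2=\frac{4E}{E+\gamma^2(V_0-E)},\qquad \int_0^\infty|\psi|^2d_qx=\frac{|t|^2}{2\beta}\Big(\gamma+\frac1\theta\frac{d\gamma}{d\xi}\Big). \tag{10}
\]
As $\theta\to0$, both differ from their ordinary values ($\gamma\equiv1$) by a relative amount $O(\theta^{-1}e^{-\pi^2/2\theta})$. The difference $|t|^2-4E/V_0$ has the sign of $-\cos\pi\xi$.}
\medskip

There is therefore no correction of order $\theta^2$, or of any finite order, and the exact correction changes sign periodically in $\ln\beta$.

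\subsection*{3.2 The rectangular barrier}

Let $V=V_0$ for $|x|<a$ and $V=0$ otherwise. We take $a\in\Lambda^*$. Moving the edge between two neighbouring points of $\Lambda$ does not change (3), and this choice gives the barrier the Jackson width $2a$. Put $y=\beta a$ and $z=ka$.

Inside the barrier $\psi$ is a combination of $f_1=e_q(\beta x)$ and $f_2=e_q(-\beta x)$, with $W(f_1,f_2)=-2\beta$. Let $W_j=W(\phi,f_j)(a)$. Matching to $t\phi$ at $a$ gives $\psi=t(W_1f_2-W_2f_1)/2\beta$.

At $-a$ we have $W(\phi,\psi)=-2ikr$. By parity, $W(\phi,f_1)(-a)=-\overline{W_2}$ and $W(\phi,f_2)(-a)=-\overline{W_1}$. Hence $4k\beta\,|r/t|=\big||W_1|^2-|W_2|^2\big|$, which is the increment of $|W(\phi,f_1)|^2$ from $-a$ to $a$. With $M=f_1^2$, identity (8) gives
\[
\Big|\frac rt\Big|=\frac{V_0}{4k\beta}\int_{-a}^a(N\,DM+M\,DN)\,d_qx. \tag{11}
\]

Only the odd part of $M$ contributes. By (6) it equals $\sum_nm_nR_n$ at $x=a$, where
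\[
m_n=\frac{(2y)^{2n+1}}{(2n+1)!},\qquad R_n=\frac1{\chi_1\cdots\chi_n},\qquad \chi_i=\Big(\frac{[i]}i\Big)^2\,\frac{2i\,[2i+1]}{(2i+1)\,[2i]}, \tag{12}
\]
and $R_0=1$. The function $\ln(\sinh x/x)$ is increasing and convex for $x>0$. Therefore $\chi_i>1$, and both factors of $\chi_i$ increase with $i$.

Integrating the product of powers $x^j$ and $x^l$ in (11) produces the weight
\[
\Gamma_{j,l}=\frac{[j]+[l]}{[j+l]}=\frac{1-\tanh(j\theta/2)\tanh(l\theta/2)}{1+\tanh(j\theta/2)\tanh(l\theta/2)} .
\]
It lies in $(0,1]$ and is nonincreasing in each index. Since $T_1^{-1}-1=(V_0\sinh2y/2k\beta)^2$, we arrive at the exact formula
\[
\frac1{T_q}-1=\varrho^2\Big(\frac1{T_1}-1\Big),\quad \varrho=\frac{\sum_nm_nR_nF_n}{\sinh2y},\quad F_n=\sum_{l\ge0}\Gamma_{2n+1,2l}N_{2l}z^{2l}. \tag{13}
\]
Thus $T_q>T_1$ exactly when $\varrho<1$.

\medskip
\noindent\textbf{The critical height.} The numbers $m_n/\sinh2y$ are probabilities, and $\varrho$ is the mean of $R_nF_n$. This sequence is independent of $y$ and decreases strictly from $F_0>1$ to $0$. The derivative $y\,\partial_y\varrho$ is its covariance with $2n+1$, which is negative. So, at fixed $q$, $a$ and $E$, the ratio $\varrho$ decreases strictly from $F_0$ to $0$ as $V_0$ runs from $E$ to infinity. It equals $1$ at a single height $V_c$.

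For large $V_0$ we use $1\le F_n\le N(a)$ and $\ln(m_nR_n)=2n\ln y-\theta n^2+O(n+\ln y)$. The sum in (13) is then $\exp[(\ln y)^2/\theta+O(\ln y)]$.

\medskip
\noindent\textbf{The sharp bound on $V_c$.} Suppose $V_0\ge19E/10$, that is $z^2\le\frac{10}9y^2$, and suppose $\sigma z\le\frac14$. We show that $\varrho<1$. Put
\[
d_n=\frac1{R_n}-\frac1{\chi_{n+1}},\qquad \alpha=\Gamma_{1,2}N_2=\frac\delta{c(2c-1)},\qquad \alpha'=\Gamma_{3,2}N_2=\frac\delta{c(1+6\delta+4\delta^2)} .
\]
Shifting the index in $\sum_nm_n(1-R_n)$ gives
\[
(1-\varrho)\sinh2y=\sum_{n\ge0}m_nR_n\Big[\frac{2y^2d_n}{(n+1)(2n+3)}-(F_n-1)\Big]. \tag{14}
\]
By (7) and the monotonicity of $\Gamma$,
\[
F_0-1\le\alpha z^2(1+\eta),\qquad F_n-1\le\alpha'z^2(1+\eta)\quad(n\ge1), \tag{15}
\]
where $\eta=\frac34\sigma^2z^2/(1-\sigma^2z^2)\le\frac45\sigma^2z^2\le\frac1{20}$. We claim that
\[
d_0\ge\tfrac53c\,\alpha,\qquad d_n\ge\tfrac23(n+1)(2n+3)\,\alpha'\quad(n\ge1). \tag{16}
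\]

From (12),
\[
\chi_1=1+\delta\,\frac{4c+1}{3c},\qquad \chi_2=1+5\delta+\delta^2\,\frac{16c^3+32c^2-14c-20}{5(2c^2-1)}\ge1+5\delta .
\]
The first formula gives $d_0/\alpha=c(4c+1)/(2c+1)\ge5c/3$, as claimed.

The number $[i]$ is a Chebyshev polynomial in $c$, convex for $c\ge1$. Its tangent at $c=1$ gives $[i]/i\ge1+\delta(i^2-1)/3$. Hence, for $i\ge2$,
\[
\chi_i\ge\chi_2\Big(\frac{[i]}{ic}\Big)^2\ge1+e_i\delta,\qquad e_i=\frac{2i^2+7}3 .
\]
For $n\ge1$ let $s_n=\sum_{i=2}^ne_i$ and $e=\min(e_{n+1},13)$. Then
\[
d_n\ge(\chi_1-1)+\delta s_n+\frac{e\delta}{1+e\delta}.
\]
Multiply by $1/\alpha'\ge(1+7\delta)/\delta$. This gives
\[
d_n/\alpha'\ge\tfrac53+s_n+e+\delta\,[\,7s_n-e\max(e-7,0)\,].
\]
The bracket is nonnegative, since $e=5,\frac{25}3,13$ and $s_n=0,5,\frac{40}3$ for $n=1,2,3$, and afterwards only $s_n$ grows. For $n=1,2,3$ the sum $\frac53+s_n+e$ equals $\frac{20}3,15,28$, while (16) requires $\frac{20}3,14,24$. For $n\ge4$ the sum increases by $e_n$ at each step and the requirement by $\frac23(4n+3)\le e_n$. This proves (16).

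Insert (15) and (16) into (14). All terms with $n\ge1$ are positive. Keeping $n=0,1$ we get
\[
(1-\varrho)\sinh2y\ge\tfrac{10}9y^2m_0\Big[\alpha(\delta-\eta)+\alpha'\big(\tfrac15-\eta\big)\frac{2y^2}{3\chi_1}\Big]. \tag{17}
\]
If $\eta\le\delta$, the right side is positive. Otherwise $\delta<\frac1{20}$, and $\eta\le\frac89\delta(2+\delta)y^2\le2\delta y^2$. It follows that
\[
\eta-\delta\le\eta\Big(1-\frac1{2y^2}\Big)\le\frac{\eta y^2}2\le\frac{y^2}{40}.
\]
In this case $\alpha'/\alpha\ge\frac34$ and $\chi_1\le\frac{13}{12}$, so the second term in the bracket of (17) exceeds $\alpha y^2/15$. The right side is again positive.

Finally, (14) gives $\varrho=1+\alpha z^2-\frac23d_0y^2+O(a^4)$ for thin barriers, and $\frac23d_0/\alpha\to\frac{10}9$ as $q\to1$. So if $z^2/y^2>\frac{10}9$, then $\varrho>1$ for $q$ near $1$ and small $a$. We collect the results.

\medskip
\noindent\textbf{Theorem 2.} {\it Let $q>1$, $a\in\Lambda^*$ and $E>0$. The transmission probability is given by (13). There is a unique $V_c>E$ such that
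\[
T_q<T_1\ \hbox{ for }E<V_0<V_c,\qquad T_q>T_1\ \hbox{ for }V_0>V_c .
\]
If $ka\sinh\theta\le\frac14$, then $V_c<19E/10$, and no smaller constant than $19/10$ has this property. As $V_0\to\infty$,
\[
\ln T_q=-\frac{(\ln V_0)^2}{2\theta}+O(\ln V_0),\qquad\hbox{whereas}\qquad \ln T_1\sim-4a\sqrt{V_0}.
\]}

\subsection*{3.3 Barriers of arbitrary shape}

Let $v$ be a smooth real function supported inside $(-a,a)$. Assume that $p=v-1$ has exactly two zeros $x_1<x_2$, both simple. We take $V=k^2v$ and $E=k^2$, so that large $k$ means an opaque barrier.

Put $\epsilon=k\sigma$, and fix $\epsilon_0$ with $\epsilon_0^2a^2\max(1-v)<1$. We allow every $s$ and every $q>1$ with $\epsilon\le\epsilon_0$. All constants below depend only on $v$, $a$ and $\epsilon_0$. The symbol $|\cdot|$ denotes the Hilbert--Schmidt norm of a matrix.

Let $b$ be the largest point of $\Lambda^*$ not exceeding $a$. For large $k$ the support of $v$ lies in $(-b,b)$. Let ${\cal M}$ be the transfer matrix of $Y=(\psi,\psi'/k)^T$ from $-b$ to $b$, and let ${\cal F}_\pm$ be the free transfer matrices from $0$ to $\pm b$. The matrix $\hat{\cal M}={\cal F}_+^{-1}{\cal M}{\cal F}_-$ is real with determinant one. By (5) its inverse maps $(1,i)^T$ to $t^{-1}[(1,i)^T+r(1,-i)^T]$. Taking norms,
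\[
4/T_q=|\hat{\cal M}|^2+2 . \tag{18}
\]

\medskip
\noindent\textbf{(a) From the lattice to a differential equation.} Define
\[
w^2=\epsilon^2x^2p(x),\qquad \kappa=\frac{{\rm arsinh}\,w}w,\qquad B=\begin{pmatrix}0&1\\p&0\end{pmatrix},
\]
and $G={\rm diag}\big((1+w^2)^{1/4},(1+w^2)^{-1/4}\big)$. Our condition on $\epsilon_0$ keeps $w^2$ in a compact subset of $(-1,\infty)$. So $\kappa$ is smooth and bounded below by a positive constant, while $\kappa-1$ and $G-1$ are $O(\epsilon^2)$ together with their derivatives.

Consider the cell $[y_-,y_+]$ of $x\in\Lambda$. Note that $kh=2\epsilon|x|$ is bounded and $h=O(\sigma)$. If $x$ were the midpoint of the cell, the transfer matrix across it would be
\[
{\cal M}_0=\begin{pmatrix}1+2w^2&kh(1+w^2)\\khp&1+2w^2\end{pmatrix}=G\,e^{kh\kappa B}\,G^{-1},
\]
with all functions evaluated at $x$. In fact $x$ is displaced from the midpoint by $\delta|x|$. This conjugates ${\cal M}_0$ by a shear $1+O(k\delta)$. Since ${\cal M}_0=1+O(kh)$, the change is $O(k^2\delta h)=O(\epsilon^2h)$.

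Let $\Phi_0$ be the propagator of $Y'=k\kappa BY$. Duhamel's formula gives
\[
\Phi_0(y_+,y_-)-e^{kh(\kappa B)(x)}=k\int_{y_-}^{y_+}[(\kappa B)(y)-(\kappa B)(x)]\,dy+O(k^2h^3).
\]
The integral is $O(h\delta+h^3)$, so the right side is $O(\epsilon^2h)$. Also $G(y_\pm)=G(x)+O(\epsilon^2h)$. The exact transfer matrix of the cell is therefore
\[
G(y_+)\,\Phi_0(y_+,y_-)\,e^{hL}\,G(y_-)^{-1},
\]
with $L=O(\epsilon^2)$ real and traceless.

On each cell put ${\cal R}(y)=\Phi_0(y,y_-)L\Phi_0(y,y_-)^{-1}$. Then ${\cal M}=G(b)\Phi(b,-b)G(-b)^{-1}$ exactly, where $\Phi$ is the propagator of
\[
Y'=(k\kappa B+{\cal R})Y,\qquad {\cal R}=O(\epsilon^2). \tag{19}
\]
The same construction applies to the free equation, for which $B$ is antisymmetric. Hence ${\cal F}_\pm$ and their inverses have operator norms $e^{O(\epsilon^2)}$, and
\[
\ln|\hat{\cal M}|=\ln|\Phi(b,-b)|+O(\epsilon^2). \tag{20}
\]

\medskip
\noindent\textbf{(b) Bounds on the propagator.} The following bounds are of Liouville--Green type [13]. They hold for (19) uniformly for bounded traceless ${\cal R}$, and for $\kappa$ bounded in $C^2$ and bounded below by a positive constant.

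Let $d(x)$ be the distance to the nearest turning point, so that $|p|$ is comparable to $d$. Fix a large constant $\ell$. Put $\omega=\sqrt{|p|}$ where $d\ge\ell k^{-2/3}$, and $\omega=k^{-1/3}$ elsewhere. Define
\[
Z={\rm diag}(\omega^{-1/2},\omega^{1/2}),\qquad \Theta(x)=k\int_{-b}^x\kappa\sqrt{\max(p,0)}\,dy,\qquad x_0=\frac{x_1+x_2}2 .
\]
Then, for large $k$,
\begin{align}
|Z(x)^{-1}\Phi(x,y)Z(y)|&\le C_1e^{\Theta(x)-\Theta(y)}\qquad(y\le x), \tag{21}\\
|\Phi(b,-b)|&\ge C_1^{-1}e^{\Theta(b)}, \tag{22}\\
\big|\big(B(x_0)-\sqrt{p(x_0)}\big)\Phi(x_0,-b)\big|&\le C_1k^{-1}e^{\Theta(x_0)}. \tag{23}
\end{align}

To prove them, consider first the two intervals $d\le\ell k^{-2/3}$. There the equation for $Z^{-1}Y$ has coefficients $O(k^{2/3})$. Its propagator, the inverse of that propagator, the change of $\Theta$ and the jump factors of $Z$ are all bounded.

Elsewhere let $\pm$ be the sign of $p$, let $\Sigma={\rm diag}(1,-1)$, and put
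\[
B_\pm=\begin{pmatrix}0&1\\\pm1&0\end{pmatrix},\qquad J=\pm\frac{\omega'}{4k\kappa\omega^2}\,\Sigma B_\pm=O(k^{-1}d^{-3/2}),\qquad Y=Z(1+J)\zeta .
\]
The matrix $J$ is small when $\ell$ is large. The commutator $k\kappa\omega[B_\pm,J]$ cancels the term $-Z^{-1}Z'=(\omega'/2\omega)\Sigma$. What remains is
\[
\zeta'=(k\kappa\omega B_\pm+{\cal E})\zeta,\qquad {\cal E}=O(k^{-1}d^{-5/2}+d^{-1/2}),
\]
and $\int|{\cal E}|\,dx$ is bounded. Since $B_-$ is antisymmetric and $B_+$ has operator norm one, Gronwall's inequality gives (21). It also bounds the inverse propagators where $p<0$.

Where $p>0$, the components $\zeta_\pm=\zeta_1\pm\zeta_2$ obey
\[
\zeta_\pm'=\pm k\kappa\omega\zeta_\pm+O(|{\cal E}||\zeta|),\qquad |{\cal E}|/k\omega=O(\ell^{-3}+k^{-1/3}).
\]
So the cone $|\zeta_-|\le|\zeta_+|$ is invariant, and in it $|\zeta_+|$ grows at least by a constant times $e^{\Theta(b)}$. All other factors of $\Phi(b,-b)$ have bounded inverses, which proves (22).

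Lastly, integrate the equation for $\zeta_-$ over a fixed interval ending at $x_0$, using (21). For bounded initial data this gives $\zeta_-(x_0)=O(k^{-1}e^{\Theta(x_0)})$. Since $J(x_0)=O(1/k)$, (23) follows.

\medskip
\noindent\textbf{(c) Removing ${\cal R}$.} Replace ${\cal R}$ by $\nu{\cal R}$ with $0\le\nu\le1$. Then
\[
\partial_\nu\Phi(b,-b)=\int_{-b}^b\Phi(b,x)\,{\cal R}\,\Phi(x,-b)\,dx .
\]
We have $Z^{-1}{\cal R}Z=O(\epsilon^2/\omega)$, and $\int dx/\omega$ is bounded. By (21) and (22), removing ${\cal R}$ changes $\ln|\Phi(b,-b)|$ by $O(\epsilon^2)$.

\medskip
\noindent\textbf{(d) Removing $\kappa$.} Now let ${\cal R}=0$, and replace $\kappa$ by $\kappa_\nu=1+\nu f$, where $f=\kappa-1$. At $\nu=0$ we have the ordinary Schr\"odinger equation. Define
\[
u_j(x)=|p(x)|^{-1/2}\int_{x_j}^xf\sqrt{|p|}\,dy,
\]
with $j=1$ on $[-b,x_0]$ and $j=2$ on $[x_0,b]$. The substitution $y=x_j+\lambda(x-x_j)$ shows that $u_j$ is smooth across $x_j$ and is $O(\epsilon^2)$ in $C^2$. It satisfies $2pu_j'+p'u_j=2pf$. Set
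\[
g_j=\frac{f-u_j'}{2\kappa_\nu},\qquad K_j=ku_jB+g_j\Sigma .
\]
Comparing matrix entries gives
\[
kfB=K_j'-k\kappa_\nu[B,K_j]-g_j'\Sigma .
\]
Placed between $\Phi(b,x)$ and $\Phi(x,-b)$, the first two terms on the right form a total derivative. Writing $\Phi$ for $\Phi(b,-b)$ and using (21), we obtain
\begin{align*}
\partial_\nu\Phi={}&ku_2(b)B(b)\Phi-ku_1(-b)\Phi B(-b)\\
&+k(u_1-u_2)(x_0)\,\Phi(b,x_0)B(x_0)\Phi(x_0,-b)+O(\epsilon^2e^{\Theta(b)}).
\end{align*}
The first two terms are orthogonal to $\Phi$, because $B(\pm b)$ is antisymmetric. By (23), the third equals $-\Delta\,\Phi+O(\epsilon^2e^{\Theta(b)})$, where
\[
\Delta=k\int_{x_1}^{x_2}(1-\kappa)\sqrt p\,dx .
\]
With (22) this gives $\partial_\nu\ln|\Phi|=-\Delta+O(\epsilon^2)$.

\medskip
Combining (20), (c) and (d), we find that $\ln|\hat{\cal M}|$ differs from its ordinary value by $-\Delta+O(\epsilon^2)$. Both norms are exponentially large in $k$, and their logarithms differ by $O(k\epsilon^2)$. The additive constant in (18) therefore changes $\ln(T_q/T_1)$ only by $O(\epsilon^2)$. Finally, $1-\kappa$ is at least a positive constant times $w^2$ under the barrier, so $\Delta$ is at least a positive constant times $k\epsilon^2$. We have proved the following.

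\medskip
\noindent\textbf{Theorem 3.} {\it Define
\[
I_1=\int_{x_1}^{x_2}\sqrt{V-E}\,dx,\qquad I_q=\int_{x_1}^{x_2}\frac{{\rm arsinh}\big(\sigma x\sqrt{V-E}\,\big)}{\sigma x}\,dx .
\]
There are positive constants $k_0,C_2,C_3$, depending only on $v$, $a$ and $\epsilon_0$, such that for all $k\ge k_0$, all $s$ and all $q>1$ with $k\sigma\le\epsilon_0$,
\[
\Big|\ln\frac{T_q}{T_1}-2(I_1-I_q)\Big|\le C_2k^2\sigma^2,\qquad \frac{T_q}{T_1}\ge e^{C_3k^3\sigma^2}>1 . \tag{24}
\]}

The error is smaller than the main term by a factor of order $1/k$, however close $q$ is to $1$. In particular,
\[
\ln\frac{T_q}{T_1}=\frac{\theta^2}3\int_{x_1}^{x_2}x^2(V-E)^{3/2}dx\,\big[1+O(k^{-1}+k^2\theta^2)\big]. \tag{25}
\]
This sign is opposite to that in [5]. There the negative level shift is added to the energy of the particle under the barrier. In a stationary problem the energy is fixed and the perturbation acts on the Hamiltonian, so a negative perturbation lowers the effective barrier.

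\subsection*{3.4 The tunneling time}

Several inequivalent tunneling times are in use. We take the dwell time [14], the probability inside the barrier divided by the incident flux. For the barrier of Section 3.2 it is
\[
\tau_q=\frac1{2k}\int_{-a}^a|\psi|^2d_qx .
\]
Rescale lengths so that $\beta=1$. By (5), the even and odd parts of $\psi$ have Wronskians $\mp ik$ with $\phi$ at $x=a$. Inside the barrier they are multiples of $C$ and $S$. Hence
\[
\tau_q=k\Big[\frac{A_C}{|W(\phi,C)(a)|^2}+\frac{A_S}{|W(\phi,S)(a)|^2}\Big],\qquad A_f=\int_0^af^2d_qx .
\]
Integrate (8) from $0$ to $a$ for $f=C$ and $f=S$, using $N\ge1$ and $DN\ge0$. This gives
\[
\tau_q\le k\Big[\frac{A_C}{k^2+V_0S(a)^2}+\frac{A_S}{1+V_0(C(a)^2-1)}\Big]. \tag{26}
\]
In ordinary space (26) is an equality, with $C=\cosh$ and $S=\sinh$. It therefore suffices to show that each of
\[
A_C,\qquad A_S,\qquad \frac{A_C}{S(a)^2},\qquad \frac{A_S}{C(a)^2-1} \tag{27}
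\]
is at most its ordinary value, strictly so for the first two.

From here on, primes are ordinary derivatives of the entire functions $C$ and $S$. On the cell of $x$ we have $hC(x)=S(qx)-S(x/q)$, and likewise with $C$ and $S$ exchanged. The Cauchy--Schwarz inequality on each cell gives
\[
A_C\le\int_0^aS'^2dx,\qquad A_S\le\int_0^aC'^2dx .
\]
Since $[n]>n$ for $n\ge2$, the power series show that for $x>0$
\[
0<S'<\cosh x,\quad 0<C'<\sinh x,\quad 0\le S''\le S,\quad 0\le C''\le C .
\]
The first two inequalities settle the first two quantities in (27).

The inequality $S''\le S$ implies that $S/\sinh x$ is nonincreasing. So $\tilde S=S(a)\sinh x/\sinh a$ lies below $S$ on $[0,a]$ and agrees with it at both ends. Then
\[
\int_0^a(\tilde S'^2-S'^2)\,dx=\int_0^a(S-\tilde S)(S+\tilde S)''\,dx\ge0 .
\]
Hence $A_C/S(a)^2\le\int_0^a\cosh^2x\,dx/\sinh^2a$, which is the third comparison.

The inequality $C''\le C$ implies $C'^2\le C^2-1$. Write $C(a)=\cosh a'$, where $a'\le a$. Then
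\[
A_S\le\int_0^aC'\sqrt{C^2-1}\,dx=\int_0^{a'}\sinh^2x\,dx .
\]
The ratio $\int_0^{a'}\sinh^2x\,dx/\sinh^2a'$ increases with $a'$, because its derivative has the sign of $a'-\tanh a'$. This gives the fourth comparison, and we conclude:

\medskip
\noindent\textbf{Theorem 4.} {\it For every $q>1$, every $a\in\Lambda^*$ and every $0<E<V_0$, the dwell time in the rectangular barrier satisfies $\tau_q<\tau_1$.}
\medskip

Thus a particle in $q$ space always spends less time in a rectangular barrier. Above the critical height it is also more likely to get through.

\section*{References}

\noindent 1. A. Hebecker, S. Schreckenberg, J. Schwenk, W. Weich and J. Wess, Z. Phys. C64 (1994) 355.\\
2. M. Fichtm\"uller, A. Lorek and J. Wess, Z. Phys. C71 (1996) 533 [hep-th/9511106].\\
3. B. L. Cerchiai, R. Hinterding, J. Madore and J. Wess, Eur. Phys. J. C8 (1999) 547 [math/9809160].\\
4. J.-Z. Zhang and P. Osland, Eur. Phys. J. C20 (2001) 393 [hep-th/0102014].\\
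5. S. A. Alavi, One dimensional potentials in $q$ space, hep-th/0205229.\\
6. H. Wachter, quant-ph/0703073.\\
7. G. Blado, T. Prescott, J. Jennings, J. Ceyanes and R. Sepulveda, Eur. J. Phys. 37 (2016) 025401; X. Guo, B. Lv, J. Tao and P. Wang, arXiv:1609.06944.\\
8. A. Mart\'{\i}n-Ruiz, E. Chan-L\'opez, A. Carbajal-Dom\'{\i}nguez and J. Bernal, arXiv:1408.6603.\\
9. A. Boumali and A. Makhlouf, arXiv:2606.12444.\\
10. A. Garg, cond-mat/9907197; J. S. Geronimo, arXiv:0905.1684; A. Fedotov and F. Klopp, arXiv:1810.04918.\\
11. G. Gasper and M. Rahman, Basic Hypergeometric Series, Cambridge University Press, 1990.\\
12. T. H. Koornwinder and R. F. Swarttouw, Trans. Amer. Math. Soc. 333 (1992) 445; F. \v{S}tampach and P. \v{S}\v{t}ov\'{\i}\v{c}ek, arXiv:1404.7647.\\
13. F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.\\
14. F. T. Smith, Phys. Rev. 118 (1960) 349; M. B\"uttiker, Phys. Rev. B27 (1983) 6178.

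\end{document}
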